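\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\e}{\mathbf e}
\newcommand{\p}{\partial}
\newcommand{\ka}{\kappa}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\vth}{\vartheta}
\newcommand{\ve}{\varepsilon}
\newcommand{\bk}{\bar k}

\begin{document}

\begin{center}
{\Large\bf Painlev\'e Field Theory from a Single Residue}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof that the Painlev\'e VI field theory of Aminov,
Arthamonov, Levin, Olshanetsky and Zotov, and the related non-autonomous tops
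on loop algebras, are equivalent to zero-curvature equations on an elliptic
curve. One application of the chain rule shows that the curvature is
quasi-periodic and has only simple poles, whose residues are the equations of
motion. Liouville's theorem finishes the proof. Neither the heat equation nor
any addition formula is used. The argument covers any number of marked points,
infinite Fourier series and the noncommutative torus. The trigonometric and
rational systems follow by passing to a limit.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\subsection{Painlev\'e VI and its field version}

Let $\om_\al=(\al_1+\al_2\tau)/2$ be the half-periods of the curve
$\C/(\Z+\tau\Z)$, and let $\si_\al$ be the Pauli matrices, both labelled by the
nonzero $\al\in\{0,1\}^2$. It was shown in \cite{LOZ1} that the Painlev\'e VI
equation is equivalent to the non-autonomous Zhukovsky--Volterra gyrostat
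\begin{equation}\label{zv}
\p_\tau S=\Bigl[S,\ \sum_\al\bigl(\wp(\om_\al)S^\al+\nu'_\al\bigr)\si_\al\Bigr],
\qquad S=\sum_\al S^\al\si_\al ,
\end{equation}
with the $\nu'_\al$ as in (\ref{nu}) below. The gyrostat is a reduction
\cite{CLOZ} of the elliptic Schlesinger system \cite{Ta,KMS} with four marked
points.

In \cite{AALOZ} (see also \cite[Section 6.10]{LOZ2}) the spin at each marked
point becomes a field $S_c(x)$ on a circle. The fields and two scalar variables
$k,\bk$ evolve by
\begin{equation}\label{eom}
\boxed{\ \ka\p_\tau S_c=\Bigl[S_c,\sum_d J_{cd}S_d\Bigr],\qquad
\ka\p_\tau\bk=k,\qquad \p_\tau k=0\ }
\end{equation}
where $\ka\ne0$ is a constant and the $J_{cd}$ are pseudo-differential
operators in $x$. The main result of \cite{AALOZ} is that (\ref{eom}) is
equivalent to the monodromy preserving condition
\begin{equation}\label{lax}
\boxed{\ \bigl[\ka\p_\tau+M,\ \ka\p_w+k\p_x+L\bigr]=0\ }
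\end{equation}
for an explicit pair $L,M$ with spectral parameter $w$. It is proved there for
the loop algebra of ${\rm sl}_N$ and one marked point (Proposition 4.1). It is
also stated for $N=2$ and four marked points (Section 4.5), where a reflection
constraint turns (\ref{eom}) into the Painlev\'e VI field theory.
Propositions 5.1, 6.1 and 6.2 of that paper are the analogues for a multiloop
algebra, the noncommutative torus and its dispersionless limit. We prove all of
these statements.

\subsection{Linear problems and earlier proofs}

The proof in \cite{AALOZ} expands (\ref{lax}) into eight groups of terms and
matches them in pairs. It relies on the heat equation for the Kronecker
function and on the Calogero addition formula. For several marked points such a
check also calls for a two-point addition formula. We know of no other proof in
the field case. Heat equations and functional identities are likewise the tools
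in finite dimensions \cite{Ta,LOZ1,CLOZ} and in the recent $R$-matrix work
\cite{MMZ}. The addition formula is used for the autonomous top on the
noncommutative torus in \cite{KLO}.

Our method, the comparison of poles, is classical. Krichever \cite{Kr} studies
isomonodromy equations on general curves in this way. The closest argument is
that of Korotkin, Manojlovi\'c and Samtleben \cite[Section 3]{KMS} for
${\rm sl}_2$. They prove the heat-type identity by Liouville's theorem, and
they read off $M$ from its behaviour under $w\to w+\tau$.

What we add is the observation that the curvature of the field theory is
covariant under the joint shifts $(x,w)\to(x+s\bk,\,w+r+s\tau)$. This is
formula (\ref{cov}) below. It accounts for the moving period, the moving marked
points and the variable $\bk$ at once, so Liouville's theorem can be applied to
the whole curvature. The only facts needed about the Kronecker function are its
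multipliers and two terms of its Laurent series. The equation
$\ka\p_\tau\bk=k$, which the proof in \cite{AALOZ} assumes, is deduced here
from (\ref{lax}).

Section 2 contains the proof, for a general graded Lie algebra. Section 3
specializes it to loop algebras and treats the reflection constraint. Section 4
covers the remaining algebras. The Appendix lists the properties of theta
functions that we use. We do not discuss the symplectic reduction or the
scaling limits of \cite{AALOZ}. The equivalence of (\ref{zv}) with
Painlev\'e VI is quoted only to interpret the result.

\section{Monodromy Preserving Equations on Graded Lie Algebras}

\subsection{Lax operators}

Write $\e(z)=\exp(2\pi iz)$. Let $\g$ be a complex Lie algebra with a basis
$T_\ga$ of \emph{modes}, labelled by a subset of a countable abelian group
$\Gamma$. Assume that $[T_\beta,T_\ga]\in\C\,T_{\beta+\ga}$, where $T_\ga=0$
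outside this subset. Fix functions $a,b,n:\Gamma\to\C$, with $n$ additive and
$a,b$ additive modulo $\Z$. Then
\[
AT_\ga=\e(-a_\ga)T_\ga,\qquad BT_\ga=\e(b_\ga)T_\ga,\qquad
\p_xT_\ga=2\pi i\,n_\ga T_\ga
\]
are two automorphisms and a derivation of $\g$. They commute and do not depend
on $\tau$. For a loop algebra $n_\ga$ is the Fourier index.

The unknowns $k$, $\bk$ and $S_c=\sum_\ga S_c^\ga T_\ga$ are differentiable
functions of $\tau$. In terms of the Kronecker function $\phi$ of (\ref{phi}),
put
\[
u_\ga=a_\ga+b_\ga\tau+n_\ga\bk,\qquad
X_\ga(w)=\e(b_\ga w)\,\phi(u_\ga,w),\qquad
Y_\ga(w)=\frac{\e(b_\ga w)}{2\pi i}\,\p_u\phi(u_\ga,w).
\]
We work at any $\tau$ at which these functions are defined, that is,
$u_\ga\notin\Z+\tau\Z$ for the modes that occur. Let $X,Y$ be the diagonal
operators on $\g$ with eigenvalues $X_\ga,Y_\ga$.

For $p=r+s\tau$ with constant $r,s$, define the \emph{shift} of a $\g$-valued
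function $F(w)$ by
\[
(t_pF)(w)=\exp(s\bk\,\p_x)\,F(w+p).
\]
For a loop algebra this is $F(x+s\bk,w+p)$. Shifts preserve brackets, and
$t_pt_q=t_{p+q}$. By (\ref{qp}) and (\ref{lau}), for every $S\in\g$,
\begin{gather}
t_1XS=BXS,\quad t_1YS=BYS,\quad t_\tau XS=AXS,\quad t_\tau(Y+X)S=AYS,
\label{per}\\
X_\ga=\frac1w+O(1),\qquad Y_\ga=-\frac{E_2(u_\ga)}{2\pi i}+O(w)
\qquad(w\to0).\label{loc}
\end{gather}

Take finitely many marked points $p_c=r_c+s_c\tau$, distinct modulo
$\Z+\tau\Z$. The Lax pair is
\begin{equation}\label{LM}
L=L[S]=\sum_c t_{p_c}^{-1}XS_c,\qquad M=\sum_c t_{p_c}^{-1}(Y-s_cX)S_c .
\end{equation}
By (\ref{loc}), $t_{p_c}(M+s_cL)$ is regular at $w=0$. Its value there is
$(JS)_c=\sum_dJ_{cd}S_d$, where $J_{cd}$ is diagonal with eigenvalues
\begin{equation}\label{J}
J_{cc}^\ga=-\frac{E_2(u_\ga)}{2\pi i},\qquad
J_{cd}^\ga=\e(s_{cd}\,n_\ga\bk)\,\bigl(Y_\ga+s_{cd}X_\ga\bigr)(p_{cd})
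\quad(c\ne d).
\end{equation}
Here $p_{cd}=p_c-p_d$ and $s_{cd}=s_c-s_d$. These are the operators in
(\ref{eom}).

\subsection{The curvature}

Put
\[
D=\p_w+(\p_\tau\bk)\,\p_x,\qquad G(L,M)=\ka(\p_\tau L-DM)+[M,L].
\]

\begin{lem}\label{main}
For arbitrary $\bk(\tau)$ and $S_c(\tau)$ with finitely many modes, the pair
(\ref{LM}) satisfies
\begin{equation}\label{id}
G(L,M)=L[R],\qquad R_c=\ka\p_\tau S_c-[S_c,(JS)_c].
\end{equation}
\end{lem}

\noindent\emph{Proof}.
The chain rule gives $\p_\tau t_p=t_p(\p_\tau+sD)$. Since $t_p$ commutes with
$D$ and $[L,L]=0$,
\begin{equation}\label{cov}
t_p\,G(L,M)=G\bigl(t_pL,\ t_p(M+sL)\bigr).
\end{equation}

Take first $p=1$ and $p=\tau$. By (\ref{per}), the pair on the right is
$(BL,BM)$ and $(AL,AM)$ respectively. Hence $t_1G=BG$ and $t_\tau G=AG$.

Now take $p=p_c$. Near $w=0$ the pair on the right is
$\bigl(S_c/w+O(1),\ (JS)_c+O(w)\bigr)$. Hence $t_{p_c}G=R_c/w+O(1)$.

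The function $L[R]$ has the same multipliers and the same principal parts, so
$G-L[R]$ is entire. Its $\ga$-component, divided by $\e(b_\ga w)$, is an entire
function $h$ with $h(w+1)=h(w)$ and $h(w+\tau)=\e(-u_\ga)h(w)$. The Fourier
coefficients of $h$ satisfy $h_m\bigl(\e(m\tau)-\e(-u_\ga)\bigr)=0$. As
$u_\ga\notin\Z+\tau\Z$, they all vanish. $\blacksquare$

\medskip
\noindent\emph{Infinite series.}
Fix an exhaustion of the set of modes by finite sets. For infinite series
$S_c$, define each component of $[M,L]$ and of $[S_c,(JS)_c]$ as the limit of
its values on the corresponding truncations of $S$. For absolutely convergent
sums this is the usual meaning.

Apply (\ref{id}) to the truncations and fix a mode $\ga$. The terms linear in
$S$ are eventually constant. The right side is a combination, with coefficients
$R_c^\ga$, of finitely many fixed functions of $w$. These functions are
linearly independent, because their poles are different. Therefore $[M,L]$
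converges if and only if all $[S_c,(JS)_c]$ converge, and in that case
(\ref{id}) holds for $S$.

\subsection{Equations of motion}

\begin{prop}\label{thm}
The Lax equation (\ref{lax}) for the pair (\ref{LM}) holds if and only if, for
all $c$,
\begin{equation}\label{three}
\ka\p_\tau S_c=[S_c,(JS)_c],\qquad (\ka\p_\tau\bk-k)\,\p_xS_c=0,\qquad
\p_\tau k=0 .
\end{equation}
In particular, (\ref{eom}) implies (\ref{lax}), and the two are equivalent as
soon as some $S_c$ depends on $x$.
\end{prop}

\noindent\emph{Proof}.
Put $\delta=\ka\p_\tau\bk-k$. By (\ref{id}), the commutator in (\ref{lax}),
taken in $\C\p_x\ltimes\g$, equals
\begin{equation}\label{com}
\ka(\p_\tau k)\,\p_x+L[R]+\delta\,\p_xM .
\end{equation}
It vanishes under (\ref{three}). Conversely, suppose that it vanishes. Then
$\p_\tau k=0$. By (\ref{per}), the operator $t_\tau-A$ kills $L[R]$ and sends
$M$ to $-AL$, so $\delta\,\p_xL=0$. Taking residues gives $\delta\,\p_xS_c=0$.
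Hence $\delta\,\p_xM=0$ and $L[R]=0$, and taking residues again gives $R_c=0$.
$\blacksquare$

\medskip
If no $S_c$ depends on $x$, then $\bk$ does not enter $L$ or $M$. The proviso
in Proposition \ref{thm} therefore cannot be dropped.

\begin{rem}\label{ham}\rm
Suppose that $\g$ has a nondegenerate invariant symmetric form pairing $T_\ga$
only with $T_{-\ga}$. By (\ref{par}) and (\ref{J}),
\begin{equation}\label{sym}
J_{dc}^{-\ga}=J_{cd}^{\ga}.
\end{equation}
So $(JS)_c$ is the gradient in $S_c$ of
$H=k\lambda+\frac12\sum_c\langle S_c,(JS)_c\rangle$. Thus (\ref{eom}) is
Hamiltonian for the Lie--Poisson brackets together with $\{\lambda,\bk\}=1$.
\end{rem}

\section{Painlev\'e Field Theory on Loop Algebras}

\subsection{One marked point}

The loop algebra of ${\rm sl}_N$ has the basis $\e(nx)T^\al$, where $n\in\Z$
and $\al\in\Z_N^2\setminus0$. Here $T^\al$ is proportional to
$Q^{\al_1}\Lambda^{\al_2}$, with $Q,\Lambda$ the clock and shift matrices. For
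$\ga=(\al,n)$ take
\begin{equation}\label{abn}
a_\ga=-\al_1/N,\qquad b_\ga=-\al_2/N,\qquad n_\ga=n .
\end{equation}
Then $u_\ga=-\al_\tau+\bk n$, where $\al_\tau=(\al_1+\al_2\tau)/N$. For the
single marked point $p=0$, (\ref{LM}) is the Lax pair of
\cite[Proposition 4.1]{AALOZ}, and Proposition \ref{thm} is that statement. The
field equation reads
\begin{equation}\label{top}
2\pi i\,\ka\,\p_\tau S(x)=\Bigl[\ \sum_\al T^\al\,
E_2\Bigl(-\al_\tau+\frac{\bk}{2\pi i}\p_x\Bigr)S^\al(x),\ S(x)\Bigr].
\end{equation}

\begin{rem}\rm
The factor $2\pi i$ in (\ref{top}) is not printed in \cite{AALOZ}. It is
removed by rescaling $S$. The operators $L$ and $M$ there also contain the
scalar terms $\frac\ka N\p_w\log\vth(w)$ and $\frac\ka N\p_\tau\log\vth(w)$
(the logarithm in the second is missing in print). These cancel in
(\ref{lax}), so we omit them.
\end{rem}

\subsection{Four marked points and the gyrostat}

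Let $N=2$ and $T^\al=\si_\al$, where $\si_{(0,1)},\si_{(1,1)},\si_{(1,0)}$ are
$\si_1,\si_2,\si_3$. Take $p_c=\om_c=(c_1+c_2\tau)/2$ for $c\in\{0,1\}^2$. Then
\[
L=\sum_{c,\al,n}S^{\al,n}_c\,X_{\al,n}(w-\om_c)\,
\e\Bigl(nx-\frac{n\bk c_2}2\Bigr)\si_\al ,
\]
and (\ref{LM}), (\ref{J}) are the Lax pair and the inertia operators of
\cite[Section 4.5]{AALOZ}. The Painlev\'e VI field theory is the system
(\ref{eom}) under the constraint
\begin{equation}\label{con}
S_c^\al(x)=(-1)^{c\times\al}S_c^\al(-x),\qquad
c\times\al=c_1\al_2-c_2\al_1 .
\end{equation}
Proposition \ref{thm} already gives its Lax representation. It remains to check
that the constraint is consistent and to identify the $x$-independent
solutions. We use truncations that are symmetric under $n\to-n$.

\begin{prop}
The flow (\ref{eom}) is tangent to the constraint (\ref{con}) and is
Hamiltonian on it. In an $x$-independent solution, $S_c=\nu_c\si_c$ with
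constant $\nu_c$ for $c\neq0$. For $\ka=-1/(2\pi i)$ the remaining equation,
for $S_0$, is the gyrostat (\ref{zv}) with
\begin{equation}\label{nu}
\nu'_\al=\nu_\al\,\e\Bigl(-\frac{\al_2\om_\al}2\Bigr)
\Bigl(\frac{\vth'(0)}{\vth(\om_\al)}\Bigr)^2 .
\end{equation}
\end{prop}

\noindent\emph{Proof}.
Let $(\varsigma S)_c^\al(x)$ be the right side of (\ref{con}). Then $\varsigma$
is an involutive automorphism of $\g^{\oplus4}$ preserving the form
$\sum_c\oint{\rm tr}$. For $m=c-d$, the point $2p_{cd}=m_1+m_2\tau$ is a period,
and $m_2=2s_{cd}$. So (\ref{per}) gives
\[
t_{p_{cd}}(Y+s_{cd}X)=B^{m_1}A^{m_2}\,t_{p_{dc}}(Y+s_{dc}X).
\]
Setting $w=0$ and using (\ref{sym}), we get
$J_{cd}^{\al,n}=(-1)^{(c-d)\times\al}J_{cd}^{\al,-n}$. This says that $J$
commutes with $\varsigma$. The fixed points of $\varsigma$ therefore form a
subalgebra that is preserved by $J$ and on which the form is nondegenerate.
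Together with Remark \ref{ham}, this proves the first claim.

For $x$-independent fields and $c\ne0$, (\ref{con}) says that $S_c$ is a
multiple of $\si_c$. The same is then true of $(JS)_c$, so $\p_\tau S_c=0$.
In the equation for $S_0$ we may replace $E_2$ by $\wp$, since their difference
contributes a multiple of $[S_0,S_0]=0$. Finally, $\vth(2\om_\al)=0$, and
$\vth'(2\om_\al)=-\e(-\al_2\om_\al)\vth'(0)$ by (\ref{th}). Hence
$X_{\al,0}(-\om_\al)=0$ and
\[
\nu_\al J_{0\al}^{\al,0}=\nu_\al Y_{\al,0}(-\om_\al)
=\frac{\nu_\al}{2\pi i}\,\e\Bigl(\frac{\al_2\om_\al}2\Bigr)
\frac{\vth'(0)\,\vth'(2\om_\al)}{\vth(\om_\al)^2}
=-\frac{\nu'_\al}{2\pi i}.\qquad\blacksquare
\]

The $x$-independent reduction is the one found in \cite{CLOZ}.

\section{Multiloop Algebras and the Noncommutative Torus}

\subsection{Trigonometric and rational systems}

\begin{prop}
Take the single marked point $p=0$, and let $b$ be additive. Then
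Lemma \ref{main} and Proposition \ref{thm} remain true for
\[
\phi(u,w)=\pi\cot\pi u+\pi\cot\pi w,\qquad E_2(u)=\pi^2/\sin^2\pi u
\qquad(u_\ga\notin\Z).
\]
If $a$ is also additive, they remain true for $\phi(u,w)=1/u+1/w$ and
$E_2(u)=1/u^2$ \ $(u_\ga\ne0)$.
\end{prop}

\noindent\emph{Proof}.
Apply (\ref{id}) with $(\tau+T,\,a-Tb)$ in place of $(\tau,a)$, which leaves
$u_\ga$ unchanged. Let ${\rm Im}\,T\to+\infty$. Then
$\vth(z)/\vth'(0)\to\pi^{-1}\sin\pi z$ locally uniformly, and we obtain the
trigonometric form of (\ref{id}).

In that identity replace $(a,b,\tau,\bk,w)$ by
$(\ve a,\,b/\ve,\,\ve^2\tau,\,\ve\bk,\,\ve w)$. Then $u_\ga$, $\p_\tau$, $D$
become $\ve u_\ga$, $\ve^{-2}\p_\tau$, $\ve^{-1}D$, while $\ve X$, $\ve^2Y$,
$\ve^2J$ tend to their rational versions as $\ve\to0$. Multiplying by $\ve^3$
and passing to the limit gives the rational form of (\ref{id}).

Infinite series are treated as before, and (\ref{com}) follows in both cases.
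If (\ref{com}) vanishes, then $\p_\tau k=0$, and the residue at $w=0$ gives
$R=0$ because $M$ is regular there. So $\delta\,\p_xM=0$. As $Y_\ga\ne0$, this
means $\delta\,\p_xS=0$. $\blacksquare$

\medskip
Take (\ref{abn}) with $\al\in\Z_N\times\Z$ in the trigonometric case and
$\al\in\Z^2$ in the rational case. This gives \cite[Proposition 5.1]{AALOZ} and
its rational analogue.

\subsection{The noncommutative torus and its dispersionless limit}

Let $\g$ have the basis $T_\ga$, $\ga\in\Z^2\setminus0$, with structure
constants $\sin(\pi\hbar\,\beta\times\ga)/(\pi\hbar)$, or $\beta\times\ga$ in
the dispersionless case. Take $p=0$, $n=0$, $k=\bk=0$ and
$a_\ga=\theta_1\ga_1$, $b_\ga=\theta_2\ga_2$, with $\theta_1,\theta_2$ real and
irrational. Then $u_\ga\notin\Z+\tau\Z$ for every $\tau$. By
Proposition \ref{thm}, the equation $\ka\p_\tau L-\ka\p_wM+[M,L]=0$ is
equivalent to
\[
2\pi i\,\ka\,\p_\tau S=
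\Bigl[\ \sum_\ga\wp(\theta_1\ga_1+\theta_2\ga_2\tau)\,S^\ga T_\ga,\ S\Bigr].
\]
With $\theta_j=\hbar\epsilon_j$ and $\theta_j=\epsilon_j$ respectively, these
are Propositions 6.1 and 6.2 of \cite{AALOZ}, up to the constant normalizations
of $S$ and $M$.

\appendix
\section{Appendix: Elliptic Functions}

For ${\rm Im}\,\tau>0$ the theta function
\[
\vth(z)=\sum_{m\in\Z}\e\Bigl(\tfrac12(m+\tfrac12)^2\tau
+(m+\tfrac12)(z+\tfrac12)\Bigr)
\]
is odd and entire. Its zeros are simple and form the lattice $\Z+\tau\Z$, and
\begin{equation}\label{th}
\vth(z+1)=-\vth(z),\qquad \vth(z+\tau)=-\e(-z-\tau/2)\,\vth(z).
\end{equation}
Put $E_1=\vth'/\vth$ and $E_2=-E_1'$. The difference $E_2-\wp$ depends only on
$\tau$. The Kronecker function is
\begin{equation}\label{phi}
\phi(u,w)=\frac{\vth'(0)\,\vth(u+w)}{\vth(u)\,\vth(w)} .
\end{equation}
By (\ref{th}) and the oddness of $\vth$,
\begin{gather}
\phi(u,w+1)=\phi(u,w),\qquad \phi(u,w+\tau)=\e(-u)\,\phi(u,w),\label{qp}\\
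\phi(u,w)=1/w+E_1(u)+O(w).\label{lau}
\end{gather}
These formulas and their $u$-derivatives give (\ref{per}) and (\ref{loc}).
Since $\phi$ is symmetric, (\ref{qp}) also shows that $X_\ga$ and $Y_\ga$
depend on $a_\ga,b_\ga$ only modulo $\Z$. Then $\phi(-u,-w)=-\phi(u,w)$ gives
\begin{equation}\label{par}
X_{-\ga}(-w)=-X_\ga(w),\qquad Y_{-\ga}(-w)=Y_\ga(w).
\end{equation}

\end{document}
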